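\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\es}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\bbk}{\Bbbk}
\newcommand{\cs}{\mathcal S}
\newcommand{\cl}{\mathcal L}
\newcommand{\oreg}{\mathcal O^{reg}}
\newcommand{\gp}[1]{\g\langle #1\rangle}
\newcommand{\tinv}{\mathsf{Inv}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\ev}{\mathrm{ev}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Periodic automorphisms of Takiff algebras and Kostant's section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
Throughout, $\g$ is the Lie algebra of a connected reductive group $G$ over an algebraically closed field $\bbk$ of characteristic zero, and $\oreg\subset\g$ is the regular nilpotent orbit. Chevalley proved that $\bbk[\g]^G$ is a polynomial algebra, and Kostant~\cite{ko63} found an affine subspace of $\g$ on which its generators are coordinates. This theory has grown in two directions. Kostant--Rallis~\cite{kr71} and Vinberg~\cite{vi76} replaced $\g$ by an eigenspace of a periodic automorphism. Takiff~\cite{ta71} and Ra\"is--Tauvel~\cite{rt} replaced it by the truncated current algebra $\gp m=\g\otimes\bbk[t]/(t^m)$. In~\cite{p09}, Panyushev brought the two together.

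We recall his setting. Let $\theta$ be an automorphism of $\g$ of order $k$, let $\zeta$ be a primitive $k$-th root of unity, and let $\g_j$ be the $\zeta^j$-eigenspace of $\theta$. Put
\[
  \gp m_r=\g_r\oplus\g_{r+1}t\oplus\dots\oplus\g_{r+m-1}t^{m-1}\subset\gp m .
\]
Then $\gp m_0$ is a Lie algebra and each $\gp m_r$ is a module over it. The algebra $\gp{nk}_0$ is a contraction of the direct sum $n\g$ of $n$ copies of $\g$, and $\gp{nk+1}_0$ is a contraction of $\g_0\dotplus n\g$. The lowest components of the adjoint invariants of such a direct sum span an algebra denoted by $\cl_\bullet$. The highest components of its coadjoint invariants span an algebra denoted by $\cl^\bullet$. (The definitions are in Subsection~\ref{subs:contr}.) We give a short proof of the following.

\begin{thm}\label{thm:main}
Let $n\ge 1$.
\begin{itemize}
\item[\sf (i)] If $\g_0\cap\oreg\ne\varnothing$, then
\[
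 \tinv(\gp{nk}_0,\ad)=\cl_\bullet(\bbk[n\g]^{n\g}),\qquad
 \tinv(\gp{nk+1}_0,\ad)=\cl_\bullet(\bbk[\g_0\dotplus n\g]^{\g_0\dotplus n\g}),
\]
and these are polynomial algebras in $n\cdot\rk\g$ and $n\cdot\rk\g+\rk\g_0$ variables, respectively.
\item[\sf (ii)] If $\g_1\cap\oreg\ne\varnothing$, then
$\tinv(\gp{nk}_0,\ad^*)=\cl^\bullet(\cs(n\g)^{n\g})$, and this is a polynomial algebra in $n\cdot\rk\g$ variables.
\end{itemize}
\end{thm}

\noindent
This contains the main result of~\cite{p09}, Theorem~0.1 there. Part (i) is the same, and part (ii) is stronger. It is assumed in~\cite{p09} that $\g_1$ contains a regular semisimple element and that $\oreg$ meets \emph{every} irreducible component of the nilpotent cone of $\g_1$. We drop the first assumption and need only one component in the second.

In~\cite{p09}, the two parts have separate proofs. For (i), the algebra is contracted once more, and Poincar\'e series are compared by means of two theorems on semi-direct products from~\cite{p07}. For (ii), Vinberg's theory and associated cones of orbits give the codim--2 property, the index is computed, and a criterion based on the work of Odesskii--Rubtsov is applied. The two assumptions above recur in the later work~\cite{py21}. For $n=1$ and $\g_1\cap\oreg\ne\varnothing$, Panyushev and Yakimova~\cite{py22} showed that suitable basic invariants have algebraically independent highest components. To our knowledge, neither a different proof of the whole theorem nor part (ii) in the present form has appeared.

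Our proof treats both parts at once. Suppose that $e\in\g_r\cap\oreg$. Kostant's section through $e$ remains a section over the ring $\bbk[t]/(t^m)$. Intersecting it with $\gp m_r$ amounts to setting some of its coordinates to zero, and the other coordinates then generate all invariants of $\gp m_r$. Parts (i) and (ii) are the cases $r=0$ and $r=1$. Apart from standard facts on reductive Lie algebras, the only input is Kostant's theorem for $\g$ itself. No result of~\cite{p09} is used, nor is the theory of $\theta$-groups.

The method has clear predecessors. For $\theta=\mathrm{id}$, the invariants of $\gp m$ and their restriction to a Kostant section are due to Ra\"is--Tauvel~\cite{rt}; see also \cite{ms,ct}, and \cite{ef} for the point of view of jets. For $m=r=1$, the section is that of \cite{kr71} (if $k=2$) and \cite[Theorem~3.5]{p05}. Restriction to an affine subspace through a nilpotent element is applied to parabolic contractions in~\cite{py13}. The description of the contractions by twisted currents, and the expansion of invariants in powers of $t$, are used in~\cite{py21,py25}. What we add is that passing to fixed points on the Ra\"is--Tauvel section proves the whole of Theorem~\ref{thm:main}.

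Section~\ref{sect:prelim} fixes the definitions. The invariants of $\gp m_r$ are found in Section~\ref{sect:eigen} and matched with lowest components in Section~\ref{sect:contr}. Theorem~\ref{thm:main} is deduced in Section~\ref{sect:proof}, and Section~\ref{sect:end} contains some remarks.

\subsection*{Notation}
We write $l=\rk\g$, and $\g^x$ for the centraliser of $x$ in $\g$. The sign $\dotplus$ stands for a direct sum of Lie algebras. For a Lie algebra $\q$ with symmetric algebra $\cs(\q)$, we put $\tinv(\q,\ad)=\bbk[\q]^\q$ and $\tinv(\q,\ad^*)=\cs(\q)^\q$. The word ``homogeneous'' refers to the usual degree. Of the order of $\theta$, only the relation $\theta^k=\mathrm{id}$ is ever used.

\section{Preliminaries}\label{sect:prelim}

\subsection{Eigenspaces in Takiff algebras}
We regard the elements of $\gp m$ as polynomials $x(t)=\sum_{j<m}x_jt^j$ with $x_j\in\g$. Put $V_r=\gp m_r$ and $\q=\gp m_0$. An element of $\q$ acts on $V_r$ by the bracket of polynomials, reduced modulo $t^m$. With $\sigma=\zeta^{-r}\theta\in GL(\g)$, we have
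\begin{equation}\label{eq:fixed}
   V_r=\{x\in\gp m\mid x(\zeta t)=\sigma x(t)\}.
\end{equation}
Give \emph{weight} $j$ to the linear functions of the coefficient $x_j$. This defines a grading of $\bbk[V_r]$. For a nonzero $P\in\bbk[V_r]$, let $P_\bullet$ be its nonzero component of lowest weight.

Let $F_1,\dots,F_l$ be algebraically independent homogeneous generators of $\bbk[\g]^\g$. Since $\theta$ has finite order, we can choose them to be eigenvectors of $\theta$. Then
\[
   F_i\circ\sigma=\zeta^{b_i}F_i
\]
for some $b_i\in\mathbb Z/k\mathbb Z$, which depend on $r$. Define polynomials $F_{i,j}$ on $\gp m$ by the following expansion in $\bbk[t]$:
\begin{equation}\label{eq:expand}
   F_i(x(t))=\sum_{j\ge0}F_{i,j}(x)\,t^j .
\end{equation}
We keep the same names for their restrictions to $V_r$. Each $F_{i,j}$ is homogeneous and has weight~$j$.

\subsection{Kostant's section}\label{subs:kostant}
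Let $\{e,h,f\}$ be an $\mathfrak{sl}_2$-triple with $e\in\oreg$. (For abelian $\g$, take $e=h=f=0$.) By $\mathfrak{sl}_2$-theory, $\g=[\g,e]\oplus\g^f$. The result we rely on is \cite[Theorem~7]{ko63}:
\begin{equation}\label{eq:kostant}
  (F_1,\dots,F_l)\colon\ e+\g^f\longrightarrow\bbk^l
  \quad\text{is an isomorphism of affine varieties.}
\end{equation}

If $e\in\g_r$, then $f$ can be taken in $\g_{-r}$. This is well known, and we recall the reason. By Morozov's lemma \cite[Ch.~VIII, \S11, no.~2]{bou}, any $h\in[e,\g]$ with $[h,e]=2e$ belongs to a triple $\{e,h,f\}$. Both conditions on $h$ are inherited by its component in $\g_0$, so we may take $h\in\g_0$. Then $f$ can be replaced by its component in $\g_{-r}$.

\subsection{Contractions}\label{subs:contr}
Consider the two cases
\[
\begin{array}{lll}
  m=nk, & \es=n\g, & p(t)=t^{nk}-1;\\[2pt]
  m=nk+1,\quad & \es=\g_0\dotplus n\g,\quad & p(t)=t^{nk+1}-t.
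\end{array}
\]
In both, $p$ has degree $m$ and $m$ distinct roots. Choose a primitive $nk$-th root of unity $\mu$ with $\mu^n=\zeta$. Define $\ev\colon V_0\to\es$ by
\[
   \ev(x)=\bigl(x(1),x(\mu),\dots,x(\mu^{n-1})\bigr)\quad\text{or}\quad
   \ev(x)=\bigl(x(0);x(1),x(\mu),\dots,x(\mu^{n-1})\bigr),
\]
respectively. If $\ev(x)=0$, then \eqref{eq:fixed} shows that $x$ vanishes at all roots of $p$, so $x=0$. Since $\dim V_0=\dim\es$, the map $\ev$ is bijective. We use it to identify $\es$ with $V_0$.

The bracket of $\es$ then becomes the bracket of polynomials reduced modulo $p$, in place of~$t^m$. For $m\le j\le 2m-2$, this reduction replaces $t^j$ by $t^{j-nk}$. The same rule makes every $V_r$ an $\es$-module. Thus $\es$ and $\q$ are two Lie algebra structures on $V_0$, and both act on $V_r$.

The subspaces $\es_j=\ev(\g_jt^j)$, $0\le j<m$, are exactly those of the quasi-grading $\Gamma$ that defines the contraction of $\es$ to $\q$ in \cite[Lemmas~2.2 and~3.4]{p09}. The \emph{$\Gamma$-degree} on $\cs(\es)$ assigns degree $j$ to $\es_j$, and the $\Gamma$-degree on $\bbk[\es]$ assigns degree $j$ to $\es_j^*$. By definition:
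\begin{itemize}
\item $\cl_\bullet(\bbk[\es]^\es)$ is spanned by the components of lowest $\Gamma$-degree of the homogeneous elements of $\bbk[\es]^\es$;
\item $\cl^\bullet(\cs(\es)^\es)$ is spanned by the components of highest $\Gamma$-degree of the homogeneous elements of $\cs(\es)^\es$.
\end{itemize}

\section{Invariants of the eigenspaces}\label{sect:eigen}

\noindent
In this section $m\ge1$ and $r$ are arbitrary. We start with the familiar fact that an invariant is determined by its values on a transversal.

\begin{lm}\label{lm:transversal}
Let a Lie algebra $\q$ act linearly on a finite-dimensional space $V$. Suppose that $V=\q{\cdot}e+T$ for some $e\in V$ and some subspace $T$. If $P\in\bbk[V]^\q$ vanishes on $e+T$, then $P=0$.
\end{lm}

\begin{proof}
Assume that $P\ne0$. Let $R(v)$ be the nonzero homogeneous part of $P(e+v)$ of least degree in $v$. For $\xi\in\q$ we have $(dP)_{e+v}(\xi{\cdot}e+\xi{\cdot}v)=0$. The terms of degree $\deg R-1$ in this identity give $(dR)_v(\xi{\cdot}e)=0$. Hence $R$ is invariant under translations by $\q{\cdot}e$. It also vanishes on $T$, so $R=0$, a contradiction.
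\end{proof}

\begin{thm}\label{thm:eigen}
If $\g_r\cap\oreg\ne\varnothing$, then $\bbk[V_r]^\q$ is freely generated by the polynomials
\begin{equation}\label{eq:gens}
   F_{i,j},\qquad 1\le i\le l,\quad 0\le j<m,\quad j\equiv b_i \pmod k .
\end{equation}
\end{thm}

\begin{proof}
Put $A=\bbk[t]/(t^m)$. The polynomial identity $(dF_i)_x([\xi,x])=0$ on $\g\times\g$ remains true for $\xi,x\in\g\otimes A$. Its coefficient of $t^j$ says that $F_{i,j}$ is $\gp m$-invariant for $j<m$. In particular, the polynomials \eqref{eq:gens} lie in $\bbk[V_r]^\q$.

Choose a triple $\{e,h,f\}$ with $e\in\g_r\cap\oreg$ and $f\in\g_{-r}$. Then $\sigma e=e$ and $\sigma\g^f=\g^f$. Put $S=e+\g^f\otimes A$. The map \eqref{eq:kostant} and its inverse are given by polynomials, so they remain mutually inverse over $A$. Thus
\[
   (F_1,\dots,F_l)\colon S\longrightarrow A^l=\bbk^{lm}
\]
is an isomorphism of varieties. In other words, the $F_{i,j}$ with $j<m$ are coordinates on $S$.

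If $x\in S$, then $x(\zeta t)$ and $\sigma x(t)$ also lie in $S$. Their coordinates are $\zeta^jF_{i,j}(x)$ and $\zeta^{b_i}F_{i,j}(x)$, respectively. By \eqref{eq:fixed}, the subset $S\cap V_r$ of $S$ is therefore defined by the vanishing of the coordinates $F_{i,j}$ with $j\not\equiv b_i$. Hence the remaining ones, which are the polynomials \eqref{eq:gens}, are coordinates on $S\cap V_r$. In particular, they are algebraically independent.

Finally, $S\cap V_r=e+T$, where $T=\bigoplus_{j<m}(\g^f\cap\g_{r+j})t^j$. Both summands in $\g=[\g,e]\oplus\g^f$ are $\theta$-stable, so
\[
  \g_{r+j}=[\g_j,e]\oplus(\g^f\cap\g_{r+j})\ \text{ for all } j,
  \quad\text{and hence}\quad V_r=\q{\cdot}e\oplus T .
\]
Any $P\in\bbk[V_r]^\q$ agrees on $e+T$ with a polynomial in the functions \eqref{eq:gens}. By Lemma~\ref{lm:transversal}, applied to the difference, the two agree on $V_r$.
\end{proof}

\section{Contractions and invariants}\label{sect:contr}

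\noindent
Let $m$, $\es$ and $p$ be as in Subsection~\ref{subs:contr}.

\begin{prop}\label{prop:lowest}
If $\g_r\cap\oreg\ne\varnothing$, then $\bbk[V_r]^\q$ is the linear span of the $P_\bullet$, where $P$ runs over the nonzero homogeneous elements of $\bbk[V_r]^\es$.
\end{prop}

\begin{proof}
Let $\xi\in\g_at^a$, and let $D$ be the derivation by which $\xi\in\q$ acts on $\bbk[V_r]$. It changes the weight by $-a$. As an element of $\es$, the same $\xi$ acts by $D+D'$. Here $D'$ comes from replacing $t^j$ by $t^{j-nk}$ for $j\ge m$, so it changes the weight by $nk-a$. If $(D+D')P=0$, then the terms of lowest weight give $DP_\bullet=0$. Thus $P_\bullet\in\bbk[V_r]^\q$ whenever $P\in\bbk[V_r]^\es$.

For the converse, write the remainder of \eqref{eq:expand} modulo $p$ as $\sum_{j<m}H_{i,j}(x)t^j$. Reduction modulo $p$ does not change the value at a root $z$ of $p$. This has two consequences. First, the function $x\mapsto F_i(x(z))$ on $V_r$ is $\es$-invariant. Second, by Lagrange interpolation, each $H_{i,j}$ is a linear combination of these functions. So $H_{i,j}$ is a homogeneous $\es$-invariant. By construction,
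\[
    H_{i,j}=F_{i,j}+(\text{terms of weight}\ge m).
\]
Hence every generator \eqref{eq:gens}, being nonzero, equals $(H_{i,j})_\bullet$. Since $(PQ)_\bullet=P_\bullet Q_\bullet$, every monomial in these generators is also of the form $P_\bullet$. These monomials span $\bbk[V_r]^\q$ by Theorem~\ref{thm:eigen}.
\end{proof}

\section{The adjoint and coadjoint representations}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $r=0$. Then $V_0$ is the adjoint module of both $\q$ and $\es$, and the weight is the $\Gamma$-degree. So the two equalities follow from Proposition~\ref{prop:lowest}, and polynomiality follows from Theorem~\ref{thm:eigen}.

It remains to count the generators \eqref{eq:gens}. For $m=nk$, each $i$ contributes $n$ values of $j$, which gives $nl$ generators. For $m=nk+1$, there is one more generator for each $i$ with $b_i=0$. By Theorem~\ref{thm:eigen} with $m=1$, the number of such $i$ is the Krull dimension of $\bbk[\g_0]^{\g_0}$. This is $\rk\g_0$, because $\g_0$ is reductive.
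\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The centre $\z$ of $\g$ is a $\theta$-stable direct summand. It contributes the same tensor factor $\cs(n\z)$ to both algebras in (ii), and $n\dim\z$ to the number of variables. We may therefore assume that $\g$ is semisimple. Its Killing form $B$ then pairs $\g_j$ non-degenerately with $\g_{-j}$.

Take $m=nk$ and $r=1$. For $\xi\in V_0$ and $x\in V_1$, we have $\xi_j\in\g_j$ and $x_{m-1-j}\in\g_{-j}$. Hence
\begin{equation}\label{eq:pairing}
   \langle\xi,x\rangle=\sum_{j<m}B(\xi_j,x_{m-1-j})
\end{equation}
is a non-degenerate pairing. It is the coefficient of $t^{m-1}$ in $B(\xi(t),x(t))$. This polynomial has degree at most $2m-2$, so that coefficient is unchanged by reduction modulo $t^m$ and by reduction modulo $t^m-1$. As $B$ is invariant, the pairing is invariant under both $\q$ and $\es$. It thus identifies $\cs(\q)^\q$ with $\bbk[V_1]^\q$, and $\cs(\es)^\es$ with $\bbk[V_1]^\es$.

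An element of $\es_j$ becomes a linear function of weight $m-1-j$. So, on polynomials of degree~$d$, the $\Gamma$-degree and the weight add up to $d(m-1)$. For a homogeneous $P$, the component of highest $\Gamma$-degree is therefore $P_\bullet$. Now Proposition~\ref{prop:lowest} gives $\cs(\q)^\q=\cl^\bullet(\cs(\es)^\es)$, and Theorem~\ref{thm:eigen} gives $nl$ free generators.
\end{proof}

\section{Some remarks}\label{sect:end}

\subsection{The hypothesis in part (ii)}
Let $\g$ be semisimple and $k$ arbitrary. Consider the automorphism that fixes a Cartan subalgebra pointwise and multiplies all simple root vectors by $\zeta$. The sum of these vectors lies in $\g_1\cap\oreg$, so Theorem~\ref{thm:main}(ii) applies.

For $\g=\mathfrak{sl}_2$ and $k\ge3$, the space $\g_1$ consists of nilpotent elements, so this case is not covered by~\cite{p09}. For $\g=\mathfrak{sp}_4$ and $k=4$, we obtain Example~5.4 of~\cite{p09}. There $\gp4_0$ lacks the codim--2 property, so an argument through that property cannot give (ii) under our hypothesis. (This particular algebra is Feigin's contraction of $\mathfrak{sp}_4$, whose invariants were found in~\cite{py12}.)

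\subsection{Other truncations}
Theorem~\ref{thm:eigen} requires no relation between $m$ and $k$. If $\g_0\cap\oreg\ne\varnothing$, it shows that $\tinv(\gp m_0,\ad)$ is polynomial for every $m$. For semisimple $\g$, formula \eqref{eq:pairing} identifies $\gp m_0^*$ with $\gp m_{1-m}$. Hence $\tinv(\gp m_0,\ad^*)$ is polynomial whenever $\g_{1-m}\cap\oreg\ne\varnothing$.

\subsection{The quotient morphism}
The proof of Theorem~\ref{thm:eigen} shows that $V_r\to\operatorname{Spec}\bbk[V_r]^\q$ maps the affine subspace $e+T$ isomorphically onto the target. In particular, this morphism is surjective. The question of its flatness, raised in \cite[6.4]{p09}, is not settled by our argument.

\begin{thebibliography}{99}

\bibitem{bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 7 et 8, Hermann, Paris, 1975.

\bibitem{ct} M.~Chaffe and L.~Topley, Modular representations of truncated current Lie algebras, arXiv:2311.08208.

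\bibitem{ef} D.~Eisenbud and E.~Frenkel, Appendix to: M.~Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities, \emph{Invent. Math.} \textbf{145} (2001), 397--424.

\bibitem{ko63} B.~Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} \textbf{85} (1963), 327--404.

\bibitem{kr71} B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, \emph{Amer. J. Math.} \textbf{93} (1971), 753--809.

\bibitem{ms} T.~Macedo and A.~Savage, Invariant polynomials on truncated multicurrent algebras, arXiv:1607.06411.

\bibitem{p05} D.~Panyushev, On invariant theory of $\theta$-groups, \emph{J. Algebra} \textbf{283} (2005), 655--670.

\bibitem{p07} D.~Panyushev, Semi-direct products of Lie algebras and their invariants, \emph{Publ. Res. Inst. Math. Sci.} \textbf{43} (2007), 1199--1257.

\bibitem{p09} D.~Panyushev, Periodic automorphisms of Takiff algebras, contractions, and $\theta$-groups, \emph{Transform. Groups} \textbf{14} (2009), 463--482; arXiv:0710.2113 (whose numbering we follow).

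\bibitem{py12} D.~Panyushev and O.~Yakimova, A remarkable contraction of semisimple Lie algebras, arXiv:1107.0702.

\bibitem{py13} D.~Panyushev and O.~Yakimova, Parabolic contractions of semisimple Lie algebras and their invariants, arXiv:1301.0249.

\bibitem{py21} D.~Panyushev and O.~Yakimova, Periodic automorphisms, compatible Poisson brackets, and Gaudin subalgebras, arXiv:2102.10065.

\bibitem{py22} D.~Panyushev and O.~Yakimova, Automorphisms of finite order, periodic contractions, and Poisson-commutative subalgebras of $\cs(\g)$, arXiv:2211.10664.

\bibitem{py25} D.~Panyushev and O.~Yakimova, Invariants of twisted current algebras and related Poisson-commutative subalgebras, arXiv:2507.07958.

\bibitem{rt} M.~Ra\"is and P.~Tauvel, Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie, \emph{J. Reine Angew. Math.} \textbf{425} (1992), 123--140.

\bibitem{ta71} S.~J.~Takiff, Rings of invariant polynomials for a class of Lie algebras, \emph{Trans. Amer. Math. Soc.} \textbf{160} (1971), 249--262.

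\bibitem{vi76} E.~B.~Vinberg, The Weyl group of a graded Lie algebra, \emph{Math. USSR-Izv.} \textbf{10} (1976), 463--495.

\end{thebibliography}
\end{document}
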